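\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Shadow of a Rotating Traversable Wormhole\\ Can Approximate Any Image}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which images can be approximated by shadows of Teo's rotating traversable wormholes. When the metric functions depend only on the radius, the shadow is convex, and it can coincide exactly with any subextremal Kerr shadow at one inclination. When they may also depend on the polar angle, there is no restriction on the shape. We prescribe a bounded plane set for each inclination, continuously, over any closed range that omits the axis. We then construct a single smooth wormhole, of any given mass and angular momentum, whose shadow differs from the prescribed set by an arbitrarily small area at every one of these inclinations. The angular dependence can be arbitrarily weak, and the curvature stays bounded as the accuracy increases.
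\end{abstract}

\section{Introduction}

A traversable wormhole joins two distant regions of spacetime through a throat that has no horizon and no singularity. Morris and Thorne described the static geometries of this type \cite{MT}, and Teo extended the description to rotating ones \cite{Teo}. In both cases the metric is chosen first and the Einstein equations then give the supporting matter, which violates the null energy condition. Since the centers of galaxies can now be imaged at the scale of the gravitational radius \cite{EHT}, it is natural to ask how such an object would look, and in particular what shadow it would cast.

Nedkova, Tinchev and Yazadjiev calculated the shadow boundary for Teo wormholes whose metric functions depend only on the radius \cite{NTY}. In their examples the shadow departs increasingly from that of the Kerr black hole as the spin grows. Shaikh \cite{Shaikh} and Gyulchev et al.\ \cite{GNTY} completed the boundary by including the photon orbits at the throat, and cusps were found where two branches meet \cite{GNTY}. Recently Cheng, Xu and Zhao classified the morphologies in a two-parameter family \cite{CXZ}, and further explicit solutions were examined in \cite{BDS}. Bezd\v{e}kov\'a, Perlick and Bi\v{c}\'ak treated separable Teo metrics, also in a plasma \cite{BPB}. All these calculations rest on a Carter constant.

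Beyond the separable case, ray tracing has revealed intricate shadows for black holes with scalar hair \cite{CHRR} and for deformed Kerr-like wormholes \cite{ST}. It is also known that different black holes can have the same shadow \cite{Lima}, and that stationary axisymmetric wormholes with two asymptotic regions always have light rings \cite{XHC}. To our knowledge, however, the range of possible shadows of the general Teo metric has not been determined.

Our aim is to find this range, up to errors of arbitrarily small area. The main result, Theorem \ref{main}, shows that the shadows seen from different inclinations can be prescribed at will. They may approximate sets with holes, sets with many components, or unrelated pictures for different observers. If the exterior of the wormhole is fixed, the only condition is the obvious one that the dark rays be able to cross that exterior. For the class studied in \cite{NTY} we obtain a contrasting rigid description, and we show that it contains every subextremal Kerr shadow exactly.

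The main theorem is an analogue, for smooth spacetimes, of Falconer's ``digital sundial'', a fractal set with prescribed projections \cite{Falconer}. Its proof is different and uses ideas from Hamiltonian dynamics. The approximation of Hamiltonian maps by compositions of shears is due to Turaev \cite{Turaev} and Berger and Turaev \cite{BT}, and is related to the work of Anders\'en \cite{Andersen}. Kazandjian, Pozzoli and Sigalotti applied it to mechanical systems with a controlled potential \cite{KPS}. The rearrangement of small cells by a Hamiltonian flow was used by Katok \cite{Katok}. We prove the versions we need, since here the flow must depend arbitrarily on the angular momentum of the photon, while the metric couples to it only in a very restricted way.

Section 2 introduces the geometries. In section 3 we study light propagation and show that a long, weakly perturbed neck can act on the rays as any Hamiltonian map. Section 4 deals with the shadows of radial wormholes. In section 5 we construct the wormholes with prescribed shadows and compare them with the Kerr black hole.

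\section{Rotating wormhole geometries}

We work with Teo's metric
\begin{equation}\label{metric}
ds^2=-N^2dt^2+\left(1-\frac br\right)^{-1}dr^2+r^2K^2\left[d\theta^2+\sin^2\theta\,(d\varphi-\omega\,dt)^2\right],
\end{equation}
on two identical copies of the region $r\ge r_0$, joined at the throat $r=r_0$. Lengths are measured in a fixed unit.

The functions $b$ and $K$ are smooth functions of $r$. We assume that $K$ is positive and non-decreasing, that $0\le b<r$ for $r>r_0$, and that $b(r_0)=r_0$ and $b'(r_0)<1$. The functions $N>0$ and $\omega$ are smooth in $r$ and $\cos\theta$, and do not depend on $\theta$ for large $r$. At infinity
\begin{equation}
N=1-\frac Mr+O(r^{-2}),\quad K=1+O(r^{-1}),\quad b=O(1),\quad \omega=\frac{2J}{r^3}+O(r^{-4}),
\end{equation}
where $M$ is the mass and $J$ the angular momentum. By a \emph{wormhole} we mean a metric with all these properties. It is \emph{radial} if $N$ and $\omega$ are independent of $\theta$ everywhere.

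Define
\begin{equation}\label{chi}
\chi=\pm\int_{r_0}^r\frac{dr}{rK\sqrt{1-b/r}},\qquad h=\frac{N}{rK},
\end{equation}
with the positive sign on the side of the observer. The metric becomes
\begin{equation}\label{conf}
ds^2=r^2K^2\left[-h^2dt^2+d\chi^2+d\theta^2+\sin^2\theta\,(d\varphi-\omega\,dt)^2\right].
\end{equation}
Since $b'(r_0)<1$, smooth functions of $r\ge r_0$ are the same as smooth even functions of $\chi$. An ergoregion is present where $|\omega|\sin\theta>h$.

We measure curvature in orthonormal frames whose time direction is normal to the slices $t=\mathrm{const}$. These slices are conformal to the unit cylinder $\mathbb R\times S^2$. Their extrinsic curvature is, up to sign, $N^{-1}$ times the symmetrized product of $d\omega$ with the axial Killing field. By the Gauss, Codazzi and Ricci equations, the frame components of the Riemann tensor are therefore bounded in terms of
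\begin{equation}\label{curv}
(rK)^{-1},\qquad |\nabla^j\ln(rK)|,\qquad |\nabla^j\ln h|,\qquad h^{-1}|\nabla^j\omega|,\qquad j=1,2,
\end{equation}
where $\nabla$ is the covariant derivative of the unit cylinder.

\section{Propagation of light in the wormhole spacetime}

\subsection{The geodesic equations}

We set the photon energy equal to one and write $\xi=p_\varphi$ and $p=p_\theta$. Light rays are insensitive to the conformal factor in (\ref{conf}). They are the zero-level trajectories, with a parameter $\tau$, of the Hamiltonian $\frac12(p_\chi^2-P^2)$, where
\begin{equation}\label{P}
P^2=\frac{(1-\omega\xi)^2}{h^2}-L^2,\qquad L^2=p^2+\frac{\xi^2}{\sin^2\theta}.
\end{equation}
Along a future-directed ray $1-\omega\xi>0$. We describe the transverse state of a ray by $z=(\theta,p,\xi)$, in which $\xi$ is conserved. Three consequences of (\ref{P}) will be used.

First, as long as $p_\chi\neq0$ we can take the distance $u$ covered in $\chi$ as the time. The pair $(\theta,p)$ then obeys Hamilton's equations with the Hamiltonian $-P$.

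Second, in a layer where $h$ and $\omega$ do not depend on $\theta$, the quantity $L$ is conserved. The pair $(\theta,p)$ follows the flow of $L^2/2$, which is motion along a great circle with speed $L$, for the time
\begin{equation}\label{tau}
\tau=\int\frac{|d\chi|}{P}.
\end{equation}
A ray crosses the layer if
\begin{equation}\label{pass}
hL+\omega\xi<1
\end{equation}
throughout it. Otherwise it cannot pass the first zero of $P$, where it either turns or approaches a spherical orbit.

Third, the Hamiltonian is even in $(p_\chi,p)$. Hence every trajectory in the $(\chi,\theta)$ plane can be run backwards with the same $\xi$. This reversal acts on $z$ by
\begin{equation}
\sigma(\theta,p,\xi)=(\theta,-p,\xi).
\end{equation}

A ray received by a distant observer at inclination $\theta_0$ has the celestial coordinates $\alpha=-\xi/\sin\theta_0$ and $\beta=p$, so that $L^2=\alpha^2+\beta^2$ at infinity. As in \cite{NTY}, the light sources lie on the side of the observer. The shadow $S(\theta_0)$ is the set of points $(\alpha,\beta)$ whose rays, traced backwards, pass through the throat. By reversal we may follow instead the ingoing ray with the asymptotic state
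\begin{equation}\label{sky}
z=(\theta_0,-\beta,-\alpha\sin\theta_0).
\end{equation}

\subsection{A weakly perturbed neck}

Let $V(s,\theta)$ and $U(s,\theta)$ be smooth functions with compact support in $(0,s_*)\times(0,\pi)$. For large $n$, consider the layer $0\le u\le ns_*$ with
\begin{equation}\label{neck}
h=\frac1n\left(1+\frac{V(s,\theta)}{n^2}\right),\qquad \omega=\frac{U(s,\theta)}{n^2},\qquad s=\frac un.
\end{equation}
With $s$ as the time, the Hamiltonian is $-nP=-n^2+H+O(n^{-2})$, where
\begin{equation}\label{model}
H=\frac{p^2}{2}+\frac{\xi^2}{2\sin^2\theta}+V(s,\theta)+\xi\,U(s,\theta).
\end{equation}
The remainder and its derivatives are $O(n^{-2})$ uniformly on compact subsets of
\[
\Omega=\{(\theta,p,\xi):\ 0<\theta<\pi,\ \xi\ne0\}.
\]
Along the flow of $H$ we have $|dL/ds|\le|\partial_\theta(V+\xi U)|$ and $\sin\theta\ge|\xi|/L$, so its trajectories stay in $\Omega$. We call the flow of $H$ from $s=0$ to $s=s_*$ a \emph{transfer map}. By continuous dependence for differential equations, the rays of any compact subset of $\Omega$ cross the layer (\ref{neck}) when $n$ is large, and the resulting map converges uniformly to the transfer map as $n\to\infty$.

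A continuous map from an open subset of $\Omega$ into $\Omega$ is \emph{attainable} if it is a uniform limit of transfer maps on every compact subset of its domain. A composition of transfer maps is a transfer map, because the potentials can be concatenated. It follows that compositions of attainable maps are attainable wherever they are defined. The same holds for their uniform limits on compact sets.

\begin{proposition}\label{prop}
Let $\Phi$ be the time-one map of a smooth, compactly supported Hamiltonian $\mathcal H(s,\theta,p,\xi)$ on $[0,1]\times\mathbb R^3$, with $\xi$ regarded as a parameter. Then $\Phi$ is attainable on $\Omega\cap\Phi^{-1}(\Omega)$.
\end{proposition}

\begin{proof}
Put $q=\theta-\pi/2$. In each step we fix a compact set, on which all estimates are uniform. A \emph{kick} by $f$ is the map $p\mapsto p+f(q,\xi)$. \emph{Free motion} means the flow of (\ref{model}) with $V=U=0$.

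\emph{Step 1. Kicks by $f_0(q)+\xi f_1(q)$, with smooth $f_0,f_1$, are attainable.} Let $\psi$ be a bump function of unit integral in $(0,1)$. Take
\[
V+\xi U=-s_*^{-1}\psi(s/s_*)\,[V_0(q)+\xi U_0(q)],
\]
where $V_0,U_0$ have compact support and $V_0'=f_0$, $U_0'=f_1$ near the given set. As $s_*\to0$ the momentum stays bounded, $q$ changes by $O(s_*)$, and $p$ changes by $f_0+\xi f_1+O(s_*)$.

\emph{Step 2. For $k>0$ and real $c$, the map $(q,p)\mapsto(kq+c\xi,\,p/k)$ is attainable wherever its image lies in $\Omega$.} Apply the kick by $\kappa[(k-1)q+c\xi]$, followed by free motion for the time $1/\kappa$. For large $\kappa$ the point stays away from the poles, so the centrifugal force is bounded. It arrives at
\[
q'=kq+c\xi+p/\kappa+O(\kappa^{-2}),\qquad p'=p+\kappa[(k-1)q+c\xi]+O(\kappa^{-1}).
\]
A second kick, by $-\kappa[(k-1)q'+c\xi]/k$, turns $p'$ into $p/k+O(\kappa^{-1})$. Now let $\kappa\to\infty$.

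\emph{Step 3. The kick by any continuous $f(q,\xi)$ is attainable.} For small $|c|$ we can conjugate the kick by a multiple of $q^j$ with the translation $q\mapsto q+c\xi$ of Step 2. This gives the kick by the same multiple of $(q+c\xi)^j$. For $j+1$ distinct values of $c$ these powers span the homogeneous polynomials of degree $j$. Kicks add under composition, so all polynomial kicks are attainable. The Weierstrass theorem gives the rest.

\emph{Step 4.} Call a \emph{word} any finite composition of kicks and of drifts $q\mapsto q+tp$ with $t>0$, acting on all of $\mathbb R^3$. \emph{Every word $w$ is attainable on $\Omega\cap w^{-1}(\Omega)$.}

Let $D_k(q,p)=(kq,p/k)$. The conjugate $D_kwD_k^{-1}$ is a word in which a drift of duration $t$ has become a drift of duration $k^2t$. Replace each of these drifts by free motion for the time $k^2t$, and call the result $w_k$. In the variables before the dilation, this free motion lasts for the time $t$ and obeys
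\[
\dot q=p,\qquad \dot p=-k^3\xi^2\,\frac{\sin kq}{\cos^3kq}.
\]
It converges to the drift as $k\to0$. For small $k$ all the intermediate points of $w_kD_k$ lie near the equator, and hence in $\Omega$. Thus $D_k^{-1}w_kD_k$ is attainable by Steps 2 and 3, and it converges to $w$.

\emph{Step 5. The map $\Phi$ is a limit of words.} For $0<\gamma<\pi$,
\[
\begin{pmatrix}1&0\\-\tan\frac\gamma2&1\end{pmatrix}
\begin{pmatrix}1&\sin\gamma\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-\tan\frac\gamma2&1\end{pmatrix}
=\begin{pmatrix}\cos\gamma&\sin\gamma\\-\sin\gamma&\cos\gamma\end{pmatrix}.
\]
So every rotation of the $(q,p)$ plane is a word. The flow of a Hamiltonian of the form $f(q\cos\gamma+p\sin\gamma,\xi)$ is a kick conjugated by a rotation, and is also a word. By the spanning property used in Step 3, every polynomial in $(q,p,\xi)$ is a finite sum of such Hamiltonians.

Approximate $\mathcal H$ in $C^2$ by a polynomial in $(s,q,p,\xi)$, on a large box containing the trajectories in question. By Gronwall's inequality this changes the time-one map arbitrarily little. Divide $[0,1]$ into steps of length $\Delta s$. On each step freeze $s$ and compose the flows of the summands. The error is $O(\Delta s^2)$ per step and $O(\Delta s)$ in total, and the resulting map is a word. Step 4 completes the proof.
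\end{proof}

\section{The shadow of a radial wormhole}

For a radial wormhole and $r_1\ge r_0$, define the \emph{window}
\begin{equation}\label{window}
W_{r_1}(\theta_0)=\{(\alpha,\beta):\ m_{r_1}<1\},\qquad
m_{r_1}=\sup_{r\ge r_1}\left(h\sqrt{\alpha^2+\beta^2}-\omega\alpha\sin\theta_0\right).
\end{equation}
By (\ref{pass}), it consists of the rays that get past the radius $r_1$. The function $m_{r_1}$ is continuous in $(r_1,\theta_0,\alpha,\beta)$, and it is convex and positively homogeneous in $(\alpha,\beta)$. At large $r$ we have $|\omega|<h$, so $m_{r_1}$ is positive away from the origin. The windows are therefore convex neighborhoods of the origin, bounded uniformly in $\theta_0$, whose boundaries vary continuously with $r_1$ and $\theta_0$. They exhaust the plane as $r_1\to\infty$, because $h$ and $\omega$ tend to zero.

\begin{theorem}\label{radial}
{\rm(a)} The shadow of a radial wormhole is the convex set
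\begin{equation}\label{F}
S(\theta_0)=\left\{\sqrt{\alpha^2+\beta^2}<F(-\alpha\sin\theta_0)\right\},\qquad F(\xi)=\min_{r\ge r_0}\frac{1-\omega\xi}{h}.
\end{equation}
The function $F$ is concave and does not depend on $\theta_0$.

{\rm(b)} Conversely, let $\alpha_-<0<\alpha_+$, and let $G$ be smooth and concave on $[\alpha_-,\alpha_+]$, with $G(0)>0$ and $G(\alpha_\pm)=|\alpha_\pm|$. For any $\theta_0\in(0,\pi)$ the set
\[
D=\left\{\alpha_-<\alpha<\alpha_+,\ \sqrt{\alpha^2+\beta^2}<G(\alpha)\right\}
\]
is exactly the shadow $S(\theta_0)$ of a radial wormhole. Its $r_0$, $b$, $K$, $M$ and $J$ can be prescribed.
\end{theorem}

\begin{proof}
(a) A ray crosses the throat exactly when (\ref{pass}) holds for all $r\ge r_0$. Hence $S=W_{r_0}$, which is (\ref{F}). A minimum of affine functions is concave.

(b) For $x\in[\alpha_-,\alpha_+]$ let $\ell_x(\alpha)=G(x)+G'(x)(\alpha-x)$. Concavity gives $\ell_x(0)\ge G(0)>0$, so we can write
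\[
\ell_x(\alpha)=\frac{1+\omega_x\alpha\sin\theta_0}{h_x},\qquad h_x=\frac1{\ell_x(0)},\qquad \omega_x=\frac{h_xG'(x)}{\sin\theta_0}.
\]
On $[\alpha_-,\alpha_+]$ the minimum of these tangents is $G$. Outside this interval it is less than $|\alpha|$, since $G'(\alpha_+)<1$ and $G'(\alpha_-)>-1$. Thus $D$ is the set on which (\ref{pass}) holds for all the pairs $(h_x,\omega_x)$.

The pairs $(h,\omega)$ with $h>0$ for which (\ref{pass}) holds on all of $D$ form a convex set. It contains the arc $(h_x,\omega_x)$ and, since $D$ is bounded, all pairs with $h>0$ close to $(0,0)$. Let $(h,\omega)(r)$ run smoothly over the whole arc and then stay constant. At sufficiently large $r$, join it by a smooth convex interpolation to $(e^{-M/r}/(rK),\,2J/r^3)$. This profile stays in the convex set and contains the arc. With $N=rKh$ its shadow is $D$.
\end{proof}

Formula (\ref{F}) combines the two branches of \cite{NTY,Shaikh,GNTY}. An interior minimum gives the outer spherical orbits, and a minimum at $r_0$ gives the orbits at the throat. It shows that the cusps of \cite{GNTY,CXZ} are convex corners, and that no radial profile can produce an indentation, a hole or a second component.

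We now apply part (b) to a Kerr black hole with mass $M$ and $0<|a|<M$. Its shadow is bounded by the curve \cite{Bardeen}
\[
\alpha=-\xi/\sin\theta_0,\qquad \alpha^2+\beta^2=v+a^2\cos^2\theta_0 ,
\]
where, in terms of the radius $M+y$ of a spherical photon orbit,
\begin{align*}
a\xi&=3M^2-a^2-y^2+\frac{2M(M^2-a^2)}{y},\\
v&=2y^2+8My+6M^2+a^2-\frac{4M(M^2-a^2)(y+M)}{y^2}.
\end{align*}
For $y>0$ the function $\xi(y)$ is strictly monotonic, and differentiation gives
\[
\frac{dv}{d\xi}=-2a\left(1+\frac{2M}y\right),\qquad
\frac{d^2v}{d\xi^2}=-\frac{2a^2M}{y^3+M(M^2-a^2)}<0 .
\]
The Kerr shadow contains the origin, and $G=(v+a^2\cos^2\theta_0)^{1/2}$ is smooth and concave across it. So the interior of every such shadow is exactly the shadow of a radial wormhole, which may have the same $M$ and $J$. The deviation at large spin reported in \cite{NTY} is a property of the profiles chosen there.

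The agreement cannot hold at two inclinations with different $\cos^2\theta_0$. The chord on the line $\alpha=0$ has the constant half-length $F(0)$ for the wormhole, whereas for Kerr its half-length is $(v|_{\xi=0}+a^2\cos^2\theta_0)^{1/2}$.

\section{The shadow of a general wormhole}

\subsection{Prescribing the images}

We write $|A|$ for the area of a set in the observer's sky and $\triangle$ for the symmetric difference. Let $I\subset(0,\pi)$ be a compact interval. A family of measurable sets $T(\theta_0)$, $\theta_0\in I$, is \emph{continuous} if $|T(\theta_0')\triangle T(\theta_0)|\to0$ as $\theta_0'\to\theta_0$.

\begin{theorem}\label{main}
Let $g_0$ be a radial wormhole and let $r_0<r_1<r_2$. There is a constant $C$, depending only on $g_0$, $r_1$ and $r_2$, with the following property. For every compact interval $I\subset(0,\pi)$, every continuous family $T(\theta_0)\subset W_{r_1}(\theta_0)$ and every $\varepsilon>0$, there is a wormhole $g$ such that:
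\begin{enumerate}
\item[\rm(i)] $g$ has the same $r_0$ and $K$ as $g_0$, and $g=g_0$ for $r\ge r_2$;
\item[\rm(ii)] $|S(\theta_0)\triangle T(\theta_0)|<\varepsilon$ for every $\theta_0\in I$;
\item[\rm(iii)] $|\partial_\theta N|\le\varepsilon N$ and $rK|\partial_\theta\omega|\le\varepsilon N$ everywhere;
\item[\rm(iv)] the frame components of the Riemann tensor are bounded by $C$ for $r\le r_2$, and $g$ has no ergoregion if $g_0$ has none.
\end{enumerate}
\end{theorem}

Going inwards from $r_2$, the wormhole will consist of three layers. A radial \emph{funnel} leads the rays into a \emph{neck} of the form (\ref{neck}). The neck gives a small $L$ to the rays that should be dark and a large $L$ to the others. A radial \emph{filter} at the throat then transmits the first group and reflects the second. The delicate point is that both groups must cross a neck again, and must afterwards escape through a funnel. We arrange this by means of the reversal $\sigma$.

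\subsection{Construction of the wormhole}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. The funnel.} Let $h_0,\omega_0$ be the functions of $g_0$. Measure the depth $u$ in $\chi$ below $r_2$, and let $u_1$ be the depth of $r_1$ in $g_0$. Choose $h_*>0$ such that $h_*L<1$ on all the windows $W_{r_2}(\theta_0)$. Keep the profile of $g_0$ for $u\le0$, and for $u\ge0$ put
\begin{equation}\label{funnel}
(h,\omega)=(1-\mu(u))\,(h_0,\omega_0)+\mu(u)\,(h_*e^{-u},0).
\end{equation}
Here $\mu$ is smooth, takes values in $[0,1]$, vanishes near $u=0$ and equals one for $u\ge u_1$.

Let $m$ be the supremum of $hL+\omega\xi$ over this whole profile. It is continuous, and positively homogeneous in $(\alpha,\beta)$. Put $W(\theta_0)=\{m<1\}$, and let $\mathcal W=\{z\in\Omega:m<1\}$. Since (\ref{pass}) is linear in $(h,\omega)$,
\[
W_{r_1}(\theta_0)\subset W(\theta_0)\subset W_{r_2}(\theta_0).
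\]
By the choice of $h_*$, rays outside $W$ never pass the depth $u_1$.

For rays in $\mathcal W$ the integral (\ref{tau}) over the whole profile converges at both ends. It is a smooth function $\tau(L^2,\xi)$. Let $\Psi:\mathcal W\to\mathcal W$ be the flow of $L^2/2$ for this time. It sends the asymptotic state (\ref{sky}) to the limiting state at $u=\infty$.

\emph{Step 2. Division of the sky.} Fix a small $\delta>0$. The constants in $O(\delta)$ below depend only on $W$ and $I$. Using (\ref{sky}), we regard
\[
X=\{\theta_0\in I,\ m\le1-\delta,\ |\alpha|\ge\delta\}
\]
as a compact subset of $\mathcal W$. By homogeneity it covers each $W(\theta_0)$ except for an area $O(\delta)$.

The indicator functions $1_{T(\theta_0)}$ form a compact subset of $L^1(\mathbb R^2)$. Convolving them with one narrow mollifier gives a jointly continuous function $f(\theta_0,\alpha,\beta)$ with
\begin{equation}\label{moll}
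\int|f-1_{T(\theta_0)}|\,d\alpha\,d\beta<\delta\qquad\text{for all }\theta_0\in I .
\end{equation}

Cut the space of states by the planes $\theta\pm p\in2d\,\mathbb Z$ and $\xi\in d\,\mathbb Z$. Each closed cell is the product of a diamond and an interval. Keep the finitely many cells that meet $X$. Choose $d\le1$ so small that these cells lie in $\mathcal W$, and that $f$ varies by less than $1/4$ on the part of each that lies in $X$. Pick a point of $X$ in each cell. Label the cell \emph{dark} if $f>1/2$ at that point, and \emph{bright} otherwise. At any point of $X$ where the label disagrees with $T$ we have $|f-1_T|>1/4$. By (\ref{moll}), such points occupy an area of at most $4\delta$ in each sky.

Divide each diamond into four equal diamonds, which inherit its label. Contract each of them, and its $\xi$-interval, about the center by the factor $1-\delta$. The resulting disjoint compact sets are called \emph{blocks}, and their union is denoted by $B$. The \emph{core} of a block has the same $\xi$-interval, but its diamond is contracted by $1-2\delta$ instead. Choose $\zeta>0$ such that, at fixed $\xi$, the closed $3\zeta$-neighborhood of each core lies in its block.

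A point of a cell misses the cores only if one of $\theta+p$, $\theta-p$, $\xi$ is within $\delta d$ of a multiple of $d$. For fixed $\theta=\theta_0$ these conditions define strips of relative width $O(\delta)$. We conclude that \emph{for every $\theta_0\in I$, all of $W(\theta_0)$ except an area $O(\delta)$ consists of points of cores whose label agrees with $T(\theta_0)$.}

\emph{Step 3. The filter.} Near the throat we use the profile of the Ellis wormhole \cite{Ellis,CC},
\begin{equation}\label{filter}
1/h=\rho\cosh\chi,\qquad\omega=0 .
\end{equation}
For the moment extend it to all $\chi$. A ray with $L<\rho$ is transmitted, in the time
\begin{equation}\label{trans}
\tau=\int_{-\infty}^\infty\frac{d\chi}{\sqrt{\rho^2\cosh^2\chi-L^2}}\le\frac{\pi}{\sqrt{\rho^2-L^2}} .
\end{equation}
A ray with $L>\rho$ is reflected at some $\chi>0$. The substitution $\rho\cosh\chi=L/\sin\gamma$ shows that it sweeps out the angle
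\begin{equation}\label{refl}
L\tau=2\int_0^{\pi/2}\frac{d\gamma}{\sqrt{1-(\rho/L)^2\sin^2\gamma}}=\pi+O(\rho^2/L^2).
\end{equation}
Motion through the angle $\pi$ on the sphere is the antipodal map $(\theta,p)\mapsto(\pi-\theta,-p)$.

We assign to every block a \emph{destination}. This is a translate of the block in the $(\theta,p)$ plane, centered on $\theta=\pi/2$. The destinations are chosen to be disjoint, in the following order.

Over each $\xi$-interval the number of dark blocks is a multiple of four. Group them in pairs, and give the two members of each pair opposite heights $p$, so that $\sigma$ exchanges their destinations. Next choose $\rho$ so large that the filter transmits all the dark destinations and displaces their points by less than $\zeta/2$. This is possible by (\ref{trans}).

Finally, place the bright destinations at heights $p\gg\rho$, so that they are reflected. The excess angle in (\ref{refl}) changes $\theta$ by $O(\rho^2/L^2)$. It changes $p$ by $O(\rho^2/L^3)$, since the centrifugal force is bounded near the equator. We can therefore take the heights so large that the filter acts on these destinations as the antipodal map, with an error less than $\zeta/2$.

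Let $A$ denote the identity on the dark destinations and the antipodal map on the bright ones. A bright destination is symmetric about $\theta=\pi/2$, and $\sigma A(\theta,p)=(\pi-\theta,p)$ there. Hence, for both labels, \emph{$\sigma A$ maps the destination of a core onto the destination of a core.}

\emph{Step 4. The neck.} There is a compactly supported Hamiltonian whose time-one map $\Pi$ translates every block to its destination. To see this, consider the congruent diamonds over one $\xi$-interval. Any two configurations of distinct labelled points in the plane can be joined by a path of such configurations. Take such a path from the initial to the final centers, and dilate it so much that the diamonds never touch along it. Join its ends to the actual initial and final centers by dilations, which only increase the separations. After a reparametrization we obtain smooth paths $(\theta_i(s),p_i(s))$ along which the diamonds stay disjoint. The $i$-th motion is generated by $\dot\theta_ip-\dot p_i\theta$, cut off near the moving diamond. We add these Hamiltonians, and combine the disjoint $\xi$-intervals using cutoffs in $\xi$.

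The map $\Psi^{-1}$ is the time-one map of $-\frac12\int_0^{L^2}\tau(x,\xi)\,dx$. The orbits of $L^2/2$ through $B$ form a compact subset of $\mathcal W$, so this Hamiltonian can be cut off without changing the map on $\Psi(B)$. Following it by $\Pi$, we obtain the time-one map $\Phi$ of a compactly supported Hamiltonian such that
\[
\Phi\circ\Psi=\Pi\quad\text{on }B .
\]
The destinations lie in $\Omega$. By Proposition \ref{prop} there are $s_*$, $V$ and $U$ whose transfer map is within $\zeta/2$ of $\Phi$ on a compact neighborhood of $\Psi(B)$. We use them in (\ref{neck}).

\emph{Step 5. Joining the layers.} Fix a smooth non-decreasing function $\Lambda$ with $\Lambda(x)=x$ for $x\le1/2$ and $\Lambda(x)=1$ for $x\ge2$. Let $n$ be large. In the part $u\ge u_1$ of the funnel, and in the filter, $1/h$ is given by $\Gamma=e^u/h_*$ and $\Gamma=\rho\cosh\chi$ respectively. Replace $\Gamma$ by $n\Lambda(\Gamma/n)$, and end each of these layers where $\Gamma=2n$. At these ends $(h,\omega)=(1/n,0)$ to all orders, so we can insert the neck (\ref{neck}) smoothly between them. Reflection in $\chi=0$ defines the other side. The throat lies at the depth
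\[
\ell=\ln(2nh_*)+ns_*+\operatorname{arcosh}(2n/\rho)
\]
below $r_2$.

For a bounded set of rays, the truncation changes the times (\ref{tau}) by $O(1/n)$. Indeed, the modified regions have bounded length and $P\ge n/4$ in them, while in the discarded tails $P$ grows exponentially from a value of order $n$. Let $E$ be the map from the asymptotic state to the state at the inner end of the neck, and let $\Theta$ be the map produced by the truncated filter. For large $n$, Steps 3 and 4 and section 3.2 give
\begin{equation}\label{errors}
|E-\Pi|<\zeta\quad\text{on }B,\qquad |\Theta-A|<\zeta\quad\text{on }\Pi(B).
\end{equation}
Moreover, $\Theta$ transmits the dark destinations and reflects the bright ones.

It remains to fit the depth $\ell$ into the interval $[r_0,r_2]$. Let $b_0$ be the shape function of $g_0$, let $\hat r(\chi)$ be its radius, and let $\hat r(\chi_2)=r_2$. We may assume $\ell>\chi_2$. Choose a smooth map $Y$ of $[0,\ell]$ onto $[0,\chi_2]$ with $0<Y'\le1$, with $Y'=1$ near both ends, and with $|Y''|$ bounded independently of $\ell$. For example, let $Y'$ fall to a suitable positive constant within the distance $\chi_2/4$ of either end. Put
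\[
r=\hat r(Y(\chi)),\qquad 1-\frac br=Y'^2\left(1-\frac{b_0}r\right),\qquad N=rKh .
\]
Then (\ref{chi}) holds, $b_0\le b<r$ for $r>r_0$, and $b=b_0$ near $r_0$ and near $r_2$. The functions $h$ and $\omega$ are smooth and even in $\chi$, and they are independent of $\theta$ near the axis. We have obtained a wormhole $g$ that satisfies (i).

\emph{Step 6. The fate of the rays.} Let $z$ lie in a core. By (\ref{errors}), $E(z)$ lies in the destination of its block. The ray is therefore transmitted by the filter if the core is dark, and reflected if it is bright. In either case it re-enters a neck, moving away from the throat, in the state $w=\Theta(E(z))$. Since $A$ is an isometry, $w$ is within $2\zeta$ of $A\Pi(z)$.

By the last sentence of Step 3, $\sigma w$ is within $2\zeta$ of the destination of a core. Hence $\sigma w=\Pi(z_1)$ for a point $z_1$ within $2\zeta$ of that core. At fixed $\xi$, the closed disc of radius $\zeta$ about $z_1$ lies in a single block, on which $\Pi$ is a translation. By (\ref{errors}), the continuous map
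\[
x\longmapsto z_1+\Pi(x)-E(x)
\]
takes this disc into itself. By Brouwer's theorem it has a fixed point $z_2$, and then $E(z_2)=\Pi(z_1)=\sigma w$.

Thus the outgoing ray is exactly the reverse of the ingoing ray with the asymptotic state $z_2$, or of its mirror image on the other side. It therefore escapes to infinity. Rays in dark cores cross the throat and reach the other asymptotic region. Rays in bright cores return to the region of the observer without reaching the throat.

Both $S(\theta_0)$ and $T(\theta_0)$ lie in $W(\theta_0)$. By Step 2, $|S(\theta_0)\triangle T(\theta_0)|=O(\delta)$ uniformly on $I$. Taking $\delta$ small at the outset gives (ii).

\emph{Step 7. The remaining bounds.} Only the neck depends on $\theta$. There, for $j=1,2$,
\[
|\nabla^j\ln h|=O(n^{-2}),\qquad h^{-1}|\nabla^j\omega|=O(n^{-1}),\qquad |\omega|/h=O(n^{-1}).
\]
As $n$ is chosen last, we can make all of these less than $\min(\varepsilon,1)$. This proves (iii).

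The profile (\ref{funnel}) on $0\le u\le u_1$ depends only on $g_0$, $r_1$ and $r_2$. In the rest of the funnel and in the filter $\omega=0$, and the first two derivatives of $\ln\Gamma$ are at most one in absolute value. Those of $\ln h$ are then bounded in terms of $\Lambda$ alone. The derivatives of $\ln(rK)$ are bounded by the choice of $Y$, and $rK\ge r_0K(r_0)$. So all the quantities (\ref{curv}) have bounds that depend only on $g_0$, $r_1$ and $r_2$. Finally, if $|\omega_0|\le h_0$, then $|\omega|\le h$ in (\ref{funnel}) and in all the other layers. This proves (iv).
\end{proof}

\subsection{Consequences and comparison with the Kerr black hole}

\begin{corollary}\label{any}
Let $T(\theta_0)$, $\theta_0\in I$, be any continuous family of subsets of a fixed disc. For all $M$, $J$, $r_0>0$ and $\varepsilon>0$ there is a wormhole with mass $M$, angular momentum $J$ and throat radius $r_0$ such that $|S(\theta_0)\triangle T(\theta_0)|<\varepsilon$ for every $\theta_0\in I$.
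\end{corollary}

\begin{proof}
Take $g_0$ with $N=e^{-M/r}$, $b=r_0$, $K=1$ and $\omega=2J/r^3$. Choose $r_1$ so large that the windows contain the disc, and apply Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{iff}
Fix a radial wormhole $g_0$ and a radius $r_2>r_0$. A continuous family $T(\theta_0)$ can be approximated in area, uniformly on $I$, by shadows of wormholes equal to $g_0$ for $r\ge r_2$ if and only if
\[
|T(\theta_0)\setminus W_{r_2}(\theta_0)|=0\qquad\text{for all }\theta_0\in I .
\]
\end{corollary}

\begin{proof}
Every such shadow lies in $W_{r_2}(\theta_0)$, so the condition is necessary. Conversely, the family $T\cap W_{r_1}$ is continuous, and $|W_{r_2}\setminus W_{r_1}|\to0$ uniformly as $r_1\uparrow r_2$. Apply Theorem \ref{main} to this family.
\end{proof}

Any finite collection of bounded measurable pictures, assigned to distinct inclinations in $(0,\pi)$, extends to a continuous family. It suffices to replace one picture by the next behind a line that sweeps across the sky. A single wormhole can therefore show all of them, to any accuracy.

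Corollary \ref{any} applies in particular to the shadows of a subextremal Kerr black hole. One wormhole reproduces them within $\varepsilon$ at all the inclinations in $I$ at once, which no radial wormhole can do for small $\varepsilon$ if $a\ne0$ and $I$ has positive length. Its mass and angular momentum need not be those of the black hole. For example, it may have $J=0$, or rotate in the opposite sense.

The small error cannot be removed in general. By symmetry, a ray tangent to the throat stays in it. So a ray from infinity that reaches the throat crosses it transversally, and $S(\theta_0)$ is open. If $T$ is closed and nowhere dense, then $|S\setminus T|=0$ forces $S$ to be empty. Such a set of positive area is never a shadow, even up to a null set.

The conclusions do not depend on the convention for the shadow. One could define it by the rays that come from the other infinity, or by those that do not come from the infinity of the observer. Step 6 covers both definitions for rays in the cores. Outside $W$, a ray fails to return only if $L$ is a critical value of $(1-\omega\xi)/h$ along the radial profile. By Sard's theorem these rays have zero area.

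\section{Conclusion}

The shadows of radial Teo wormholes are convex and are governed by one concave function for all observers. They nevertheless include each subextremal Kerr shadow at any single off-axis inclination. An arbitrarily weak dependence on the polar angle, acting along a sufficiently long neck, removes all restrictions on the shape: any bounded continuous family of images is then approximated uniformly, with a fixed bound on the curvature. Without further assumptions, shadows measured to finite accuracy in area can therefore neither exclude a Teo wormhole nor determine its mass or angular momentum.

Our statements concern geometrical optics and observers off the axis. As usual for this class, the matter is defined by the Einstein equations and is not derived from a field theory. The length of the neck and the redshift inside it are not bounded uniformly in $\varepsilon$. It remains open which restrictions on the shadow reappear when these two quantities, or the matter model, are fixed in advance.

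\end{document}
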